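\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}

\begin{document}

\title[Invariant random compacts of deeply transitive actions]{Invariant random compacts of deeply transitive actions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An invariant random compact for a group action is a random nonempty compact set whose distribution is preserved by the group. Kra and Schmieding classified these for deeply transitive actions on a Cantor set, showing in particular that such actions are IC-rigid. We give a short proof of their theorem, in which finite and infinite sets are both handled by one limit formula. The proof also shows that one of their hypotheses can be dropped.
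\end{abstract}
\maketitle

\section{Introduction}
\subsection{Summary of the result}

Let a group $G$ act by homeomorphisms on an infinite compact metric space $X$. Then $G$ also acts on the space $\CK(X)$ of nonempty compact subsets of $X$, and induced systems of this kind are classical (see for example~\cite{BS}). Kra and Schmieding~\cite{KS} call a $G$-invariant Borel probability measure on $\CK(X)$ an \emph{invariant random compact}, or IRC. The point mass $\delta_X$ is always one, and the action is \emph{IC-rigid} if no other IRC gives full measure to the infinite sets.

Further examples come from the set $\CM_G(X)$ of invariant Borel probability measures on $X$. For $\mu\in\CM_G(X)$ and $r\ge1$, let $\mu_r^{\CK}$ be the distribution of $\{x_1,\dots,x_r\}$, where the $x_i$ are independent with distribution $\mu$. This is an IRC. For deeply transitive actions (see Definition~\ref{def:deep}), every IRC is a mixture of these examples.

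\begin{theorem}[{Kra and Schmieding~\cite[Theorems 1.1 and 7.8]{KS}}]\label{th:main}
Let $G$ act deeply transitively on a Cantor set $X$.
\begin{enumerate}
\item\label{item:rigid} The action is IC-rigid.
\item\label{item:empty} If $\CM_G(X)$ is empty, then $\delta_X$ is the only IRC.
\item\label{item:simplex} Otherwise $\CM_G(X)$ consists of a single measure $\mu$, and
$$
\Phi(c)=c_0\delta_X+\sum_{r=1}^\infty c_r\mu_r^{\CK}
$$
defines an affine isomorphism from $\Delta(\N)=\{(c_r)_{r\ge0}: c_r\ge0,\ \sum_r c_r=1\}$ onto the simplex $\CM_G(\CK(X))$ of all IRCs. The ergodic IRCs are $\delta_X$ and the measures $\mu_r^{\CK}$.
\end{enumerate}
\end{theorem}

The proof in~\cite[Sections 6 and 7]{KS} consists of two separate arguments. IC-rigidity is obtained from an inverse limit presentation of $\CK(X)$ and estimates on the projections of an IRC. The IRCs on finite sets are then classified by lifting measures to $X^r$, proving uniqueness by induction on the levels of a tree, and proving that each $\mu_r^{\CK}$ is ergodic.

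We replace these arguments with one formula (Lemma~\ref{lemma:limit}), which writes any IRC as a limit of mixtures of fixed uniform measures. The IRC enters only through the weights, and these record the size of the random set at a given scale. It follows in a few lines that for each size $r\in\{1,2,\dots,\infty\}$ there is at most one IRC on sets of size $r$, and conditioning on the size gives the theorem. No inverse limit, induction, or separate proof of ergodicity is needed. Nor do we need the lower density condition that~\cite{KS} imposes on the tree (see Remark~\ref{rem:density}).

Two ingredients come from~\cite{KS}, and we prove both again: the symmetry behind the formula is their Lemma~6.11, and the bound~\eqref{eq:miss} is the first step in their Lemma~6.8. Writing a symmetric distribution as a mixture of samples without replacement and then passing to the limit is a classical route to de~Finetti's theorem (see Diaconis and Freedman~\cite{DF}, and see Kallenberg~\cite{Kallenberg} for symmetric random measures). Invariant measures on closed sets for alternating full groups of minimal AF groupoids were studied earlier by Zheng~\cite[Appendix A]{Zheng}, who also separates sets by size and uses the pointwise ergodic theorem. For IC-rigidity under other hypotheses, see~\cite{FS,KKL,KS2}.

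\subsection{A question}
For infinite sets, our argument uses transitivity on arbitrarily large collections of cells. We do not know if this is necessary.

\begin{question}
Does IC-rigidity still follow if the condition in Definition~\ref{def:deep} is only required for collections of at most two cells?
\end{question}

\subsection{Outline of the paper}
Section~\ref{sec:background} contains the definitions. In Section~\ref{sec:rigidity} we prove the limit formula and deduce IC-rigidity. In Section~\ref{sec:finitary} we apply the formula to finite sets and complete the proof of Theorem~\ref{th:main}.

\section{Background}\label{sec:background}
\subsection{Tree structures}
Let $X$ be a Cantor set. A \emph{tree structure} on $X$ is a sequence $(\CC_n)_{n\ge1}$ of finite partitions of $X$ into nonempty clopen sets, each refining the previous one, such that the largest diameter of an element of $\CC_n$ tends to $0$. We call the elements of $\CC_n$ the \emph{cells of level $n$}, and write $\kappa(n)=|\CC_n|$. The cells form a countable base for the topology of $X$.

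\begin{definition}\label{def:deep}
An action of $G$ on $X$ is \emph{deeply transitive} if some tree structure has the following property: whenever $n\ge1$ and $\mathcal A,\mathcal B\subset\CC_n$ satisfy $|\mathcal A|=|\mathcal B|$, there is $g\in G$ with $\{gC:C\in\mathcal A\}=\mathcal B$.
\end{definition}

\begin{remark}\label{rem:density}
In~\cite{KS}, a tree structure must also satisfy
$$
\inf_{n\ge k}\frac{|\{D\in\CC_n:D\subset C\}|}{\kappa(n)}>0\quad\text{ for all } k\ge1\text{ and } C\in\CC_k.
$$
We do not assume this, so every action that is deeply transitive in their sense is covered here.
\end{remark}

From now on, we fix a deeply transitive action and a tree structure as in Definition~\ref{def:deep}.

\subsection{Compact subsets}
We give $\CK(X)$ the Hausdorff metric. For $K\in\CK(X)$, let $|K|\in\{1,2,\dots,\infty\}$ be the number of points of $K$. Let $N_n(K)$ be the number of cells of level $n$ that meet $K$, and let $K^{(n)}$ be the union of these cells. Both are locally constant functions of $K$, since the cells are clopen. For every $K$, we have
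\begin{equation}\label{eq:approx}
K^{(n)}\to K\quad\text{ and }\quad N_n(K)\to|K|\quad\text{ as } n\to\infty.
\end{equation}
The first limit holds because the diameters of the cells tend to $0$. For the second, note that $N_n(K)\le|K|$ and that any finitely many distinct points of $K$ lie in distinct cells once $n$ is large. In particular, $\kappa(n)=N_n(X)\to\infty$, and the $G$-invariant sets
$$
\CK_r(X)=\{K\in\CK(X):|K|=r\},\qquad 1\le r\le\infty,
$$
form a Borel partition of $\CK(X)$.

\section{A limit formula and IC-rigidity}\label{sec:rigidity}

This section proves the first part of Theorem~\ref{th:main}.

\begin{theorem}\label{th:rigid}
If $\nu$ is an IRC with $\nu(\CK_\infty(X))=1$, then $\nu=\delta_X$.
\end{theorem}

We start with the limit formula. For $1\le j\le\kappa(n)$, let $\sigma_{n,j}$ be the probability measure on $\CK(X)$ that is uniform on the unions of exactly $j$ cells of level $n$.

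\begin{lemma}\label{lemma:limit}
Every IRC $\nu$ satisfies
\begin{equation}\label{eq:limit}
\nu=\lim_{n\to\infty}\sum_{j=1}^{\kappa(n)}\nu(N_n=j)\,\sigma_{n,j}
\end{equation}
in the weak* topology.
\end{lemma}

\begin{proof}
Let $U$ and $V$ each be a union of exactly $j$ cells of level $n$, and choose $g\in G$ taking the cells of $U$ onto the cells of $V$. The condition $K^{(n)}=U$ says that $K$ is contained in $U$ and meets each of its $j$ cells, so it is equivalent to $(gK)^{(n)}=V$. By invariance, $\nu(K^{(n)}=U)=\nu(K^{(n)}=V)$. Thus the sum in~\eqref{eq:limit} is the distribution of $K^{(n)}$ under $\nu$. Since $K^{(n)}\to K$ for every $K$, this distribution converges to $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Fix a level $k$ and set $p=1/\kappa(k)$. By the pigeonhole principle, there is a cell $C\in\CC_k$ that contains at least a proportion $p$ of the cells of level $n$ for infinitely many $n\ge k$. Let $E_C$ be the clopen set $\{K\in\CK(X):K\cap C=\emptyset\}$.

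For such an $n$, draw $j$ cells of level $n$ uniformly without replacement. As long as no cell inside $C$ has been drawn, the next draw lies inside $C$ with probability at least $p$. Hence
\begin{equation}\label{eq:miss}
\sigma_{n,j}(E_C)\le(1-p)^j.
\end{equation}
Evaluating~\eqref{eq:limit} on $E_C$ along these $n$ gives
$$
\nu(E_C)\le\lim_{n\to\infty}\int(1-p)^{N_n(K)}\,d\nu(K)=0,
$$
by dominated convergence, since $N_n\to\infty$ almost surely.

Every $D\in\CC_k$ equals $gC$ for some $g\in G$, and so $\nu(E_D)=\nu(gE_C)=0$. As $k$ is arbitrary, almost every $K$ meets every cell. Such a $K$ is closed and dense, and so equals $X$.
\end{proof}

\section{Finitary IRCs and the classification}\label{sec:finitary}

For finite sets, the limit formula immediately gives the uniqueness statement of~\cite[Lemma 7.4]{KS}.

\begin{lemma}\label{lemma:unique}
For each $1\le r<\infty$, there is at most one IRC $\nu$ with $\nu(\CK_r(X))=1$.
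\end{lemma}

\begin{proof}
By~\eqref{eq:approx}, we have $\nu(N_n=r)\to1$. Thus~\eqref{eq:limit} becomes $\nu=\lim_{n}\sigma_{n,r}$, and the right side does not depend on $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part~\eqref{item:rigid} is Theorem~\ref{th:rigid}. Let $\nu$ be any IRC, and set $c_0=\nu(\CK_\infty(X))$ and $c_r=\nu(\CK_r(X))$ for $1\le r<\infty$. Conditioning $\nu$ on an invariant set of positive measure gives an IRC, so by Theorem~\ref{th:rigid},
\begin{equation}\label{eq:split}
\nu=c_0\delta_X+\sum_{r\ge1,\ c_r>0}c_r\nu_r,
\end{equation}
where $\nu_r$ is the IRC obtained by conditioning $\nu$ on $\CK_r(X)$.

If $c_r>0$ for some $r\ge1$, then
$$
\int_{\CK_r(X)}\frac1r\sum_{x\in K}\delta_x\,d\nu_r(K)
$$
is an invariant probability measure on $X$, since the integrand is a continuous and equivariant function of $K\in\CK_r(X)$. So if $\CM_G(X)$ is empty, then $\nu=\delta_X$. This proves~\eqref{item:empty}.

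Now suppose that $\mu\in\CM_G(X)$. The cells of level $n$ are translates of each other, so each has measure $1/\kappa(n)$. This determines $\mu$, and shows that it has no atoms. By Fubini's theorem, $r$ independent samples from $\mu$ are almost surely distinct, and so the IRC $\mu_r^{\CK}$ gives full measure to $\CK_r(X)$. By Lemma~\ref{lemma:unique}, each $\nu_r$ in~\eqref{eq:split} equals $\mu_r^{\CK}$, and hence $\nu=\Phi(c)$.

Conversely, $\Phi(c)$ is an IRC for every $c\in\Delta(\N)$, and $c$ is recovered from the masses it gives to the sets $\CK_r(X)$. Thus $\Phi$ is an affine bijection. It takes the vertices of $\Delta(\N)$ onto the extreme points of $\CM_G(\CK(X))$, which are the ergodic IRCs. This proves~\eqref{item:simplex}.
\end{proof}

\begin{remark}
The map $\Phi$ is also a homeomorphism for the weak* topologies, when $\Delta(\N)$ is viewed as the space of probability measures on the one-point compactification $\{1,2,\dots,\infty\}$, with $c_0$ the mass at $\infty$. Indeed, $r$ independent samples from $\mu$ miss some cell of level $k$ with probability at most $\kappa(k)(1-1/\kappa(k))^r$, so $\mu_r^{\CK}\to\delta_X$ as $r\to\infty$. Therefore $\Phi$ is a continuous bijection between compact Hausdorff spaces.
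\end{remark}

\end{document}
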